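\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth41mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CA}{{\mathcal A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\begin{document}
\sloppy
\title{Commutative group actions on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
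Let $X$ be a toric variety of dimension $n$, not necessarily complete or normal, over an algebraically closed field of any characteristic. We prove that if $\GG_m^{n-s}\times\GG_a^s$ acts on $X$ with an open orbit, then it has such an action normalized by the acting torus, and we give an existence criterion in terms of Demazure roots. The result extends to nilpotent groups, and for complete $X$ to solvable groups. For solvable groups on affine toric varieties it fails exactly when $2\le s\le n-1$. For additive actions ($s=n$) we also treat arbitrary fields and non-split tori.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a toric variety of dimension $n$ with an acting torus $T$ over an algebraically closed field $\KK$, and let $0\le s\le n$. A \emph{commutative action of corank $s$} on $X$ is a regular action of the group $\GG_m^{n-s}\times\GG_a^s$ with an open orbit. It is \emph{normalized} if $T$ normalizes the image of this group in $\Aut(X)$. The action of $T$ has corank zero, and commutative actions of corank $n$ are known as \emph{additive actions}. In characteristic zero every connected commutative linear algebraic group of dimension $n$ is one of the groups above.

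The theory of additive actions goes back to Hassett and Tschinkel~\cite{HT}; see the survey~\cite{AZ}. Arzhantsev and Romaskevich~\cite[Theorem~3]{AR} proved that a complete normal toric variety in characteristic zero has a normalized additive action as soon as it has some additive action, or even some action of a unipotent group with an open orbit. They also described normalized additive actions by collections of Demazure roots. Under the same hypotheses, Dzhunusov classified additive actions on surfaces~\cite{Dz1} and found a uniqueness criterion~\cite{Dz2}, while Arzhantsev, Perepechko and Shakhmatov~\cite{APS} described all unipotent subgroups that are normalized by $T$ and have an open orbit. Additive actions on projective toric varieties, including non-normal ones, are studied by Shafarevich~\cite{Sh} and Chernov~\cite{Ch}.

Less is known about intermediate coranks. Arzhantsev and Kotenkova~\cite{AK} settled the case of corank one for normal varieties in characteristic zero. Nistiuk and Zaitseva~\cite{NZ} constructed monoid structures, and hence commutative actions, from regular faces of the cone of a normal affine toric variety.

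\smallskip

In this paper we extend the theorem of Arzhantsev and Romaskevich to all coranks, and remove the assumptions of completeness, normality and characteristic zero. Their proof uses the fact that $\Aut(X)$ is a linear algebraic group, so that a given action can be conjugated into a good position with respect to $T$. Without completeness $\Aut(X)$ may be infinite-dimensional, and we avoid conjugation altogether. We show directly that the open orbit of a commutative action of corank $s$ meets a $T$-orbit of codimension $s$. Then we obtain root subgroups by rescaling the action along this $T$-orbit.

Sections~\ref{sec1} and~\ref{sec2} adapt Cox rings and Demazure roots to our setting, and Section~\ref{sec3} contains the rescaling argument. The main result is Theorem~\ref{main}, which also covers nilpotent groups. It implies that an affine toric variety has a commutative action of corank $s$ if and only if it is smooth along a $T$-orbit of codimension $s$. In Theorem~\ref{deg} we degenerate additive actions to normalized ones, as expected at the end of~\cite[Section~4]{AR}.

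It is natural to ask whether nilpotent groups can be replaced by solvable ones. Section~\ref{sec5} gives the answer. It is positive if $X$ is complete or $s\in\{0,1,n\}$ (Theorem~\ref{solv}), and for every other pair $(n,s)$ there is a normal affine counterexample (Theorem~\ref{counter}). In Theorem~\ref{field} we prove that a toric variety over any field has an additive action whenever it has one over the algebraic closure. We end with examples and two questions that remain open.

\section{Toric varieties and Cox rings}
\label{sec1}

The field $\KK$ is algebraically closed of arbitrary characteristic. Varieties are integral and separated, and algebraic groups are linear and smooth. A \emph{toric variety} is a variety $X$ containing a torus $T$ as an open subset, such that the action of $T$ on itself extends to $X$.

Let $\nu\colon Y\to X$ be the normalization, $\Sigma$ the fan of $Y$, and $M$ the character lattice of $T$. We denote by $\rho_1,\ldots,\rho_m$ the rays of $\Sigma$, by $p_i$ their primitive vectors, and by $D_i$ the corresponding prime divisors on $Y$. A cone $\sigma\in\Sigma$ defines an affine chart $U_\sigma$ and a $T$-orbit $\CO_\sigma$ of codimension $\dim\sigma$ in $Y$. An action of a connected group $G$ on $X$ lifts to $Y$, because $G\times Y$ is normal. An open orbit is smooth, so we regard it as a subset of both $X$ and $Y$.

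We recall the construction of Cox~\cite{Cox}, see also~\cite[Chapter~5]{CLS}. Write $Y=Y_0\times\GG_m^c$, where $Y_0$ has no torus factor, and accordingly $M=M_0\oplus\ZZ^c$. Put
$$
R=\KK[x_1,\ldots,x_m,t_1^{\pm1},\ldots,t_c^{\pm1}],\qquad V=\Spec R=\AA^m\times\GG_m^c.
$$
The ring $R$ is graded by the group $\Cl(Y)=\ZZ^m/M_0$ of rank $m-n+c$, with $\deg x_i=[D_i]$ and $\deg t_j=0$. For $u=(u_0,b)\in M$ we identify $\chi^u$ with $t^b\prod_i x_i^{\langle p_i,u\rangle}$. These are all the Laurent monomials of degree zero, and $\KK(Y)$ consists of the ratios of homogeneous elements of equal degree.

Let $\widehat Y\subseteq V$ be the open set of points $v$ such that the rays $\rho_i$ with $x_i(v)=0$ lie in one cone of $\Sigma$. There is an affine morphism $\pi\colon\widehat Y\to Y$ with $\pi(v)\in\CO_\sigma$, where $\sigma$ is the smallest such cone. The algebra $\KK[U_\sigma]$ is the degree zero part of $\KK[\pi^{-1}(U_\sigma)]$. Hence, in any characteristic, $\pi$ is a good quotient by the diagonalizable group scheme $\Spec\KK[\Cl(Y)]$.

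A nonzero homogeneous $f\in R$ defines the effective divisor $\dv f=\dv(f/x^a)+\sum a_iD_i$ on $Y$, where $x^a$ is a monomial of degree $\deg f$. Every effective divisor arises in this way, and it determines $f$ up to a unit of $R$. Put $Y_f=Y\setminus\operatorname{Supp}\dv f$ and $V_f=\{f\ne0\}\subseteq V$. Then
\begin{equation}\label{aff}
\pi^{-1}(Y_f)=V_f\quad\text{if $Y_f$ is affine.}
\end{equation}
Indeed, both sides are affine open subsets of $V$, so their complements have pure codimension one. These complements agree on the open torus of $V$ and contain the same divisors $\{x_i=0\}$. In particular, $\widehat Y$ is the union of the sets $V_f$ with $Y_f$ affine.

\begin{definition}
An automorphism of $V$ is \emph{admissible} if it preserves the degrees in $R$ and the subset $\widehat Y$, and the induced automorphism of $Y$ descends to an automorphism of $X$. The group of admissible automorphisms is denoted by $\CA$. A \emph{family} over a variety $P$ is an automorphism $\varphi$ of $P\times V$ over $P$ that preserves the degrees. Its fibre over $z\in P$ is denoted by $\varphi_z$.
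\end{definition}

The open torus $\widehat T$ of $V$ is contained in $\CA$ and maps onto $T$. The next lemma says that $\CA$ is closed under limits.

\begin{lemma}\label{closed}
Let $\varphi$ be a family over $P$ with $\varphi_z\in\CA$ for all $z$ in a dense subset $P_0\subseteq P$. Then $\varphi_z\in\CA$ for all $z\in P$, and $\varphi$ induces an automorphism of $P\times X$.
\end{lemma}

\begin{proof}
By density, $\varphi^{\pm1}$ preserve the closed set $P\times(V\setminus\widehat Y)$. So $\varphi$ induces an automorphism of the quotient $P\times Y$. Let $\psi\colon P\times Y\to X$ be its composition with the projection to $Y$ and with $\nu$. If $\nu(y)=\nu(y')$, then $\psi(z,y)=\psi(z,y')$ for $z\in P_0$, and hence for all $z$. Since $\id\times\nu$ is closed and surjective, $\psi$ factors through a continuous map $\overline\psi\colon P\times X\to X$.

Let $h$ be a regular function on an open subset $X'\subseteq X$. Then $\psi^*h$ defines a section $\xi$ over $\overline\psi^{-1}(X')$ of the pullback to $P\times X$ of the coherent sheaf $\mathcal Q=\nu_*\CO_Y/\CO_X$. The restriction of $\xi$ to the fibre over each $z\in P_0$ is zero. Locally, $\mathcal Q$ has a finite filtration whose quotients are structure sheaves of closed subvarieties $Z\subseteq X$. Its pullback is a filtration with quotients $\CO_{P\times Z}$, and a local section of $\CO_{P\times Z}$ vanishing on $P_0\times Z$ is zero. Going down the filtration we get $\xi=0$. Thus $\overline\psi$ is a morphism. The same argument applies to $\varphi^{-1}$.
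\end{proof}

Let $G$ be a connected solvable group with unipotent radical $G_u$ and maximal torus $S$. As a variety, $G$ is the product of an affine space and a torus, and invertible functions on $G$ equal to $1$ at the identity are characters. For $N\ge1$, form the semidirect product $S\ltimes G_u$ in which $S$ acts through its $N$th power. This group maps onto $G$, and we call it a \emph{cover} of $G$. Passing to a cover changes neither the orbits nor $G_u$, and preserves nilpotency. The following lifting property is familiar in characteristic zero.

\begin{lemma}\label{lift}
Let a connected solvable group $G$ act on $X$. After passing to a cover, the action is induced by a regular action of $G$ on $V$ by admissible automorphisms.
\end{lemma}

\begin{proof}
Let $\alpha\colon G\times Y\to Y$ be the action. The variety $G\times Y$ is normal and toric, with class group $\Cl(Y)$, and the construction above associates to it the ring $\KK[G]\otimes R$. So $\alpha^*D_i=\dv F_i$ for a homogeneous $F_i\in\KK[G]\otimes R$. Restricting to $\{1\}\times Y$ and multiplying by a unit, we may assume that $F_i(1,\cdot)=x_i$. The unit $\alpha^*t_j$ is the product of $t_j$ and a character of $G$.

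For $u\in M_0$ the functions $\alpha^*\chi^u$ and $\prod_iF_i^{\langle p_i,u\rangle}$ have the same divisor and agree on $\{1\}\times Y$. Their ratio is therefore a character $\eta(u)$ of $G$. For some $N\ge1$ the homomorphism $u\mapsto\eta(u)^N$ extends from $M_0$ to $\ZZ^m$. Passing to the corresponding cover and multiplying the $F_i$ by characters, we achieve $\eta=1$.

Define $\widehat\alpha\colon G\times V\to V$ by $\widehat\alpha^*x_i=F_i$ and $\widehat\alpha^*t_j=\alpha^*t_j$. Then $\widehat\alpha^*$ preserves the degrees and induces $\alpha^*$ on $\KK(Y)$. Hence $\dv\widehat\alpha^*f=\alpha^*\dv f$ for all homogeneous $f\ne0$. It follows that the pullbacks of a coordinate under $\widehat\alpha(gh,v)$ and $\widehat\alpha(g,\widehat\alpha(h,v))$ have the same divisor on $G\times G\times Y$. Their ratio is a unit equal to $1$ for $g=1$ and for $h=1$, so it is $1$. Thus $\widehat\alpha$ is an action. It permutes the sets $V_f$ with $Y_f$ affine, so it preserves $\widehat Y$, and it induces $\alpha$.
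\end{proof}

\section{Demazure roots and normalized actions}
\label{sec2}

Consider the following conditions on a vector $e\in M$ and a ray $\rho_i$:
\begin{enumerate}
\item[(R1)] $\langle p_i,e\rangle=-1$, and $\langle p_j,e\rangle\ge0$ for $j\ne i$;
\item[(R2)] for each $\sigma\in\Sigma$ with $\sigma\subseteq e^\perp$, the cone $\sigma+\rho_i$ belongs to $\Sigma$.
\end{enumerate}
The vectors satisfying both are the \emph{Demazure roots} of $\Sigma$, see~\cite{De}. Under (R1) alone, $\mu=x_i\chi^e$ is a monomial in $R$ not involving $x_i$. It defines the automorphisms
\begin{equation}\label{shear}
x_i\mapsto x_i+a\mu,\qquad a\in\KK,
\end{equation}
of $V$, which fix the other coordinates.

\begin{definition}
A vector $e$ satisfying (R1) is a \emph{root of $X$} with \emph{distinguished ray} $\rho_i$ if the automorphisms~\eqref{shear} are admissible.
\end{definition}

By Lemma~\ref{closed}, a root of $X$ defines a $\GG_a$-action on $X$ normalized by $T$. For non-normal affine varieties in characteristic zero such roots are described in~\cite{DL}. For normal varieties we recover the usual notion.

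\begin{lemma}\label{dem}
If $X$ is normal, then the roots of $X$ are the Demazure roots of $\Sigma$.
\end{lemma}

\begin{proof}
The maps~\eqref{shear} change only $x_i$, and only where $\mu\ne0$. So they preserve $\widehat Y$ if and only if every set of rays in $e^\perp$ that lies in a cone of $\Sigma$ still does so after adding $\rho_i$. Assume (R2), and let such a set lie in $\tau\in\Sigma$. If $\rho_i\not\subseteq\tau$, then $\tau\cap e^\perp$ is a face of $\tau$, and we apply (R2) to this face.

Conversely, let the maps~\eqref{shear} preserve $\widehat Y$, and let $\sigma\in\Sigma$ lie in $e^\perp$. Then $\sigma$ and $\rho_i$ are faces of some $\tau\in\Sigma$. If $u\in\tau^\vee$ cuts out $\sigma$, then $u+\langle p_i,u\rangle e$ lies in $\tau^\vee$ and cuts out $\sigma+\rho_i$.
\end{proof}

\begin{definition}
An \emph{$s$-collection} is a set of roots $e_1,\ldots,e_s$ of $X$ such that, for a suitable numbering of the rays, $\langle p_i,e_j\rangle=-\delta_{ij}$ for $1\le i,j\le s$.
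\end{definition}

For $s=n$ and normal $X$ these are the complete collections of~\cite{AR}, and the following construction is the one used there.

\begin{proposition}\label{constr}
An $s$-collection defines a normalized commutative action of corank $s$ on $X$ whose open orbit has trivial stabilizer.
\end{proposition}

\begin{proof}
The monomials $\mu_i=x_i\chi^{e_i}$ do not involve $x_1,\ldots,x_s$. So the maps $x_i\mapsto x_i+a_i\mu_i$, $i\le s$, define an action of $\GG_a^s$ on $V$, and by Lemma~\ref{closed} on $X$. We have $M=\ZZ e_1\oplus\ldots\oplus\ZZ e_s\oplus M'$, where $M'$ is the annihilator of $p_1,\ldots,p_s$. The group $\GG_a^s$ sends $\chi^{-e_i}=x_i/\mu_i$ to $\chi^{-e_i}+a_i$ and fixes $\chi^u$ for $u\in M'$. The subtorus $S=\bigcap\ker\chi^{e_i}$ of $T$ fixes each $\chi^{-e_i}$ and has character lattice $M'$. Hence $S\times\GG_a^s$ acts on $X$ and is normalized by $T$. This action is birationally isomorphic to the action of the group on itself.
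\end{proof}

\section{Root subgroups as limits}
\label{sec3}

We now show that if a $T$-orbit can be moved into $T$ by a solvable group, then root subgroups can do the same. For complete normal $X$ in characteristic zero this is close to Bazhov's description of the orbits of $\Aut(X)^0$ in~\cite{Ba}. The one-parameter subgroup $\lambda$ below is a relative version of the Euler-type actions of~\cite{FH}.

\begin{proposition}\label{roots}
Let a connected solvable group $G$ act on $X$, and let $\sigma\in\Sigma$ have rays $\rho_1,\ldots,\rho_s$. If an element of $G$ sends a point of $\CO_\sigma$ into $T$, then $X$ has an $s$-collection with distinguished rays $\rho_1,\ldots,\rho_s$.
\end{proposition}

\begin{proof}
Let $R'\subseteq R$ be the subalgebra generated by $x_{s+1},\ldots,x_m$ and the $t_j^{\pm1}$. Let $\lambda(z)\in\widehat T$ multiply $x_1,\ldots,x_s$ by $z$ and fix the other coordinates. For a tuple $b=(b_1,\ldots,b_s)$ with $b_i\in R'$ homogeneous of degree $\deg x_i$, let $\tau_b$ be the automorphism $x_i\mapsto x_i+b_i$, $i\le s$, of $V$. Put
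$$
L=\{b \mid \tau_b\in\CA\}.
$$
This is an additive group, stable under conjugation by $\widehat T$. Conjugation by $\lambda(z)$ multiplies $b$ by $z$, so $L$ is a vector space. The tuple with a monomial $\mu$ in the $i$th place and zeros elsewhere has $\widehat T$-weight $x_i/\mu$. These weights are pairwise distinct, so $L$ is spanned by such tuples. If such a tuple lies in $L$, then $\mu/x_i=\chi^{e_i}$ for a root $e_i$ of $X$ with $\langle p_j,e_i\rangle=-\delta_{ij}$ for $j\le s$. Thus it suffices to find, for each $k\le s$, an element $b\in L$ with $b_k\ne0$.

Lift the action to $V$ by Lemma~\ref{lift}. By assumption there are $g\in G$ and $v\in V$ with $x_1(v)=\ldots=x_s(v)=0$ and $gv\in\widehat T$. The variety $G$ is open in an affine space. The line through $1$ and $g$ gives an open subset $P\subseteq\AA^1$ containing $0$, with coordinate $z$, and a family $\gamma$ over $P$ with admissible fibres, such that $\gamma_0=\id$ and $\gamma_1=g$.

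Consider all families $\varphi$ over $P$ with admissible fibres such that $\varphi_0=\id$ and $\varphi^*x_k=\gamma^*x_k$. For $i\le s$ write
$$
\varphi^*x_i=x_i+r_i+zh_i,\qquad r_i\in z\,\KK[P]\otimes R',\quad h_i\in(x_1,\ldots,x_s)\subseteq\KK[P]\otimes R.
$$
The element $r_k$ does not depend on $\varphi$, and $r_k\ne0$ since $x_k(gv)\ne0$. So the largest $N$ such that $z^N$ divides all of $r_1,\ldots,r_s$ is bounded independently of $\varphi$. Choose $\varphi$ with $N$ maximal, and let $b_i\in R'$ be the value of $z^{-N}r_i$ at $z=0$.

We claim that $b\in L$. For $z\ne0$ put $\psi_z=\lambda(z)^{-N}\varphi_z\lambda(z)^N\in\CA$. For $i\le s$ we have
$$
\psi^*x_i=x_i+z^{-N}r_i+z^{1-N}h_i(z;z^Nx_1,\ldots,z^Nx_s,x_{s+1},\ldots,x_m,t).
$$
This is regular at $z=0$, with value $x_i+b_i$. For $y\in R'$ the function $\psi^*y$ is regular at $z=0$, with value $y$. Hence $\psi$ extends to an endomorphism of $P\times V$ with $\psi_0=\tau_b$. It is bijective and birational, so it is an automorphism by Zariski's Main Theorem. Lemma~\ref{closed} now gives $\tau_b\in\CA$.

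Since $L$ is a vector space, the family $\varphi'_z=\tau_{-z^Nb}\circ\varphi_z$ has admissible fibres. It satisfies $\varphi'_0=\id$ and
$$
(\varphi')^*x_i=\varphi^*x_i-z^N\varphi^*b_i\equiv\varphi^*x_i-z^Nb_i\pmod{z^{N+1}},\qquad i\le s.
$$
So the elements $r_i$ attached to $\varphi'$ are divisible by $z^{N+1}$. If $b_k=0$, then $(\varphi')^*x_k=\gamma^*x_k$, which contradicts the maximality of $N$. Thus $b_k\ne0$.
\end{proof}

\section{Arbitrary commutative actions}
\label{sec4}

Let a connected solvable group $G$ act on $X$ with an open orbit $W$. The \emph{corank} of the action is the dimension $s$ of the $G_u$-orbits in $W$. For commutative actions this agrees with the earlier definition. By a theorem of Rosenlicht, see \cite[Theorem~1 and the concluding remark]{Br}, there is an isomorphism of varieties
\begin{equation}\label{ros}
W\cong\AA^s\times\GG_m^{n-s}.
\end{equation}

\begin{proposition}\label{meets}
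If $G$ is nilpotent, then $W$ meets a $T$-orbit of codimension $s$.
\end{proposition}

\begin{proof}
We have $G=S\times G_u$, where $S$ is a torus. Lift the action to $V$. Since $W$ is affine, $Y\setminus W$ is a union of prime divisors $E_j=\dv f_j$, $1\le j\le l$. Comparing ranks in the exact sequence
$$
0\to\KK[Y]^\times/\KK^\times\to\KK[W]^\times/\KK^\times\to\ZZ^l\to\Cl(Y)\to\Cl(W)=0,
$$
we obtain $l=(n-s)-c+(m-n+c)=m-s$.

\emph{Step 1: a finer grading.} The action of $S$ refines the grading of $R$ to a grading by $\Cl(Y)\oplus\mathfrak X(S)$, where $\mathfrak X(S)$ is the character lattice. As $G_u$ commutes with $S$, it preserves every graded component. So each nonzero component contains a nonzero $G_u$-invariant. The divisor of such an invariant is $G$-stable, hence supported on the $E_j$. Therefore the invariant is a scalar multiple of a monomial $f^at^b$ with $a\in\ZZ_{\ge0}^l$ and $b\in\ZZ^c$.

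The elements $f_j$ and $t_j$ are $G$-semi-invariant, because their divisors are $G$-stable. Their degrees in $\Cl(Y)\oplus\mathfrak X(S)$ are linearly independent over $\ZZ$. Indeed, a Laurent monomial $f^at^b$ of degree zero is a $G$-invariant rational function on $Y$. It is thus constant, which forces $a=0$ and then $b=0$. We conclude that
$$
R=\bigoplus_{a\in\ZZ_{\ge0}^l,\ b\in\ZZ^c}R_{a,b},\qquad (R_{a,b})^{G_u}=\KK f^at^b.
$$
This grading defines an action of $\GG_m^{l+c}$ on $V$ commuting with $G_u$. Put $R_a=\bigoplus_bR_{a,b}$ and $R_+=\bigoplus_{a\ne0}R_a$.

\emph{Step 2: the matrix $(\partial f_j/\partial x_i)$ has rank $l$ at every point of $V$.} The locus $\Delta$ where the rank drops is the locus where $df_1,\ldots,df_l,dt_1,\ldots,dt_c$ are linearly dependent. It is closed and stable under $\GG_m^{l+c}\times G_u$. Suppose that $\Delta\ne\varnothing$. Its ideal is then proper, homogeneous and $G_u$-stable. If it met some $R_{0,b}$ nontrivially, it would contain the unit $t^b$. So it lies in $R_+$, and $\Delta$ contains the subvariety $F\cong\Spec R_0$ defined by $R_+$.

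Let $v\in F$ correspond to a maximal ideal $\mathfrak n\subseteq R_0$. The cotangent space of $V$ at $v$ is $\ZZ^l$-graded. For the $j$th basis vector $\varepsilon_j$ of $\ZZ^l$, its component of degree $\varepsilon_j$ is $R_{\varepsilon_j}/\mathfrak nR_{\varepsilon_j}$, and $df_j$ is the class of $f_j$ in this component. The module $R_{\varepsilon_j}$ is finitely generated and torsion-free over the finitely generated domain $R_0$. By generic freeness, $df_j\ne0$ for all $j$ at a general $v\in F$. These covectors have distinct nonzero degrees, while $dt_1,\ldots,dt_c$ are independent and of degree zero. Hence $v\notin\Delta$, a contradiction.

\emph{Step 3.} Apply Step~2 to the point $x=0$, $t=1$. After renumbering, the minor $\det(\partial f_j/\partial x_i)_{i>s}$ does not vanish there. So no $f_j$ vanishes identically on the subspace $x_1=\ldots=x_s=0$, $t=1$. Choose a point $v$ of this subspace with $f_1\cdots f_l\,x_{s+1}\cdots x_m\ne0$ at $v$. By~\eqref{aff} we have $v\in\widehat Y$ and $\pi(v)\in W$. Moreover, $\pi(v)\in\CO_\sigma$, where $\sigma$ is the smallest cone containing $\rho_1,\ldots,\rho_s$. Since $W$ is smooth, $\sigma$ is regular. So these rays generate a face of $\sigma$, which must be $\sigma$ itself, and $\dim\sigma=s$.
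\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $X$ be a toric variety of dimension $n$, not necessarily complete or normal, over an algebraically closed field of any characteristic. For every $0\le s\le n$ the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a normalized commutative action of corank $s$.
\item[(2)] $X$ has a commutative action of corank $s$.
\item[(3)] Some connected nilpotent group acts on $X$ with an open orbit and corank $s$.
\item[(4)] $X$ has an $s$-collection of roots.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(4)\Rightarrow(1)$ is Proposition~\ref{constr}. Assume (3). By Proposition~\ref{meets}, the open orbit meets $\CO_\sigma$ for a regular cone $\sigma$ of dimension $s$. It also meets $T$, so Proposition~\ref{roots} yields (4).
\end{proof}

The case $s=n$, together with Lemma~\ref{dem}, gives the next statement. Its last sentence is worded as \cite[Corollary~2]{AR}, where it is derived only for complete varieties in characteristic zero.

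\begin{corollary}
If a connected unipotent group acts on a toric variety $X$ with an open orbit, then $X$ has a normalized additive action. A normal toric variety has an additive action exactly when its fan has a complete collection of Demazure roots.
\end{corollary}

For affine varieties the criterion depends only on the singular locus.

\begin{corollary}\label{affine}
An affine toric variety $X$ has a commutative action of corank $s$ if and only if its smooth locus contains a $T$-orbit of codimension $s$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{meets}. Conversely, identify the given orbit with $\CO_\sigma\subseteq Y$, where $\sigma$ is a regular face of the cone of $Y$ with rays $\rho_1,\ldots,\rho_s$. The conductor $\{f\in\KK[X]\mid f\KK[Y]\subseteq\KK[X]\}$ is a $T$-stable ideal of $\KK[Y]$ that does not vanish on $\CO_\sigma$. So it contains some $\chi^u$ with $u\in\sigma^\perp$. Adding a vector that cuts out the face $\sigma$, we may assume that $\langle p_j,u\rangle>0$ for $j>s$.

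Choose $e_1,\ldots,e_s\in M$ with $\langle p_j,e_i\rangle=-\delta_{ij}$ for $j\le s$. Adding multiples of $u$, we achieve that each $x_i\chi^{e_i}$ lies in $\chi^uR$. The corresponding maps~\eqref{shear} preserve $\widehat Y=V$ and act trivially on $\KK[Y]/\chi^u\KK[Y]$. Hence they preserve $\KK[X]$, and the $e_i$ form an $s$-collection.
\end{proof}

An affine embedding of a group that is equivariant for left and right translations is a monoid with this group of units~\cite[Proposition~1]{Ri}. So the condition of Corollary~\ref{affine} holds if and only if $X$ has a monoid structure with group of units $\GG_m^{n-s}\times\GG_a^s$. For normal $X$ in characteristic zero, its sufficiency is contained in~\cite[Theorem~4.2]{NZ}.

For additive actions the normalized action can be reached as a limit.

\begin{theorem}\label{deg}
Let $(a,x)\mapsto\alpha_a(x)$ be an additive action on a toric variety $X$ whose open orbit has separable orbit maps; this is automatic in characteristic zero. Then there is a one-parameter subgroup $\lambda$ of $T$ such that the map
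$$
(z,a,x)\mapsto\lambda(z)^{-1}\alpha_{za}(\lambda(z)x),\qquad z\ne0,
$$
extends to a morphism $\AA^1\times\GG_a^n\times X\to X$ whose restriction to $z=0$ is a normalized additive action.
\end{theorem}

\begin{proof}
By Propositions~\ref{meets} and~\ref{roots}, the open orbit contains a $T$-fixed point $o=\CO_\sigma$, and the rays $\rho_1,\ldots,\rho_n$ of $\sigma$ are the distinguished rays of an $n$-collection $e_1,\ldots,e_n$. Use the notation of the proof of Proposition~\ref{roots} with $s=n$, and lift $\alpha$ to $V$. For $i\le n$ write $\alpha^*x_i=x_i+r_i+h_i$, where $r_i\in(a_1,\ldots,a_n)R'[a]$ and $h_i\in(a_1,\ldots,a_n)(x_1,\ldots,x_n)$.

Since $p_1,\ldots,p_n$ is a lattice basis, $\mu_i=x_i\chi^{e_i}$ is the only monomial of degree $\deg x_i$ in $R'$. So the part of $r_i$ linear in $a$ is $\ell_i(a)\mu_i$ for a linear form $\ell_i$. The computation in Proposition~\ref{roots} with $N=1$ shows that $\lambda(z)^{-1}\alpha_{za}\lambda(z)$ extends to a family over $\AA^1\times\GG_a^n$, given at $z=0$ by $x_i\mapsto x_i+\ell_i(a)\mu_i$. This family descends to $X$ by Lemma~\ref{closed}.

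The functions $x_i/\mu_i$ are local coordinates at $o$, in which $(\ell_1,\ldots,\ell_n)$ is the differential of the orbit map. So the $\ell_i$ are linearly independent. Up to a linear change of $a$, the limit is the action of Proposition~\ref{constr}.
\end{proof}

In particular, for complete $X$ in characteristic zero, the closure of the $T$-orbit of the Lie algebra of an additive action contains the Lie algebra of a normalized additive action. This is the statement expected in~\cite[Section~4]{AR}.

\section{Actions of solvable groups}
\label{sec5}

In this section we find out when ``nilpotent'' may be replaced by ``solvable'' in Theorem~\ref{main}. In the positive cases only the unipotent radical matters, and no open orbit is needed.

\begin{theorem}\label{solv}
Let a connected unipotent group $U$ act on a toric variety $X$ with general orbits of dimension $s$. Assume either that $s\in\{0,1,n\}$, or that $\KK[Y]=\KK$, as is the case for complete $X$. Then $X$ has a normalized commutative action of corank $s$.
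\end{theorem}

\begin{proof}
The case $s=0$ is trivial, and the case $s=n$ is part of Theorem~\ref{main}. Let $s=1$. A morphism from $U$ to a torus is constant, so $U$ does not preserve $T$. Hence it does not preserve $Y\setminus T=\bigcup D_i$, and a point of some $\CO_{\rho_i}$ is sent into $T$. Propositions~\ref{roots} and~\ref{constr} apply.

Let $\KK[Y]=\KK$. Then the components of the $\Cl(Y)$-grading of $R$ are finite-dimensional, so the automorphisms of $V$ preserving the degrees form a linear algebraic group. Its subgroup $H$ generated by $\widehat T$ and the lift of $U$ is closed, connected and contained in $\CA$. By Lemma~\ref{closed}, $H$ acts on $X$.

A Borel subgroup $B\subseteq H$ containing $\widehat T$ contains a conjugate of the image of $U$. So $B$ has an open orbit $W\supseteq T$, of corank $s'\ge s$. By~\eqref{ros}, $W$ is an affine $T$-stable open subset of $Y$, so $W=U_\sigma$ for some $\sigma\in\Sigma$. Comparing the ranks of the groups of units gives $\dim\sigma=s'$. Proposition~\ref{roots} yields an $s'$-collection, and we apply Proposition~\ref{constr} to $s$ of its elements.
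\end{proof}

\begin{corollary}
The coranks of commutative actions on a complete toric variety $X$ are exactly $0,1,\ldots,d$, where $d$ is the largest dimension of an orbit of a unipotent group acting on $X$.
\end{corollary}

In all remaining cases the statement is false, even for simply transitive actions on the open orbit.

\begin{theorem}\label{counter}
Let $2\le s\le n-1$. In every characteristic there is a normal affine toric variety of dimension $n$ that has no commutative action of corank $s$, although a semidirect product $\GG_m^{n-s}\ltimes\GG_a^s$ acts on it with an open orbit and trivial generic stabilizer.
\end{theorem}

\begin{proof}
\emph{Step 1: an affine plane in $Q=\PP^1\times\PP^1$ that avoids the four fixed points.} Let $(u_0:u_1)$ and $(v_0:v_1)$ be coordinates on $Q$, and put
$$
\delta=u_0v_1-u_1v_0,\qquad w=u_0v_0/\delta.
$$
The set $\{\delta u_1\ne0\}$ is isomorphic to $\AA^2$: after scaling to $u_1=\delta=1$, it has coordinates $u_0,v_1$. Choose $\alpha_1,\alpha_2,\beta_1,\beta_2\in\KK$ such that the four differences $\beta_j-\alpha_i$ are nonzero and distinct. Give $Q$ the toric structure with fixed points $o_{ij}=((1:\alpha_i),(1:\beta_j))$. The values $w(o_{ij})=(\beta_j-\alpha_i)^{-1}$ are distinct, so there is a polynomial $q$ with $q(w(o_{ij}))=\alpha_i$. The map
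$$
\theta\colon\ u_1\mapsto u_1-q(w)u_0,\qquad v_1\mapsto v_1-q(w)v_0,
$$
fixing $u_0$ and $v_0$, preserves $\delta$ and $w$. So it is an automorphism of $\{\delta\ne0\}$. It sends every $o_{ij}$ into $\{u_1=0\}$. Hence $\Omega=\theta^{-1}(\{\delta u_1\ne0\})\cong\AA^2$ contains no fixed point. The curve $D_0=Q\setminus\Omega$ contains the diagonal, so it is ample.

\emph{Step 2: the case $n=3$, $s=2$.} Add the four rays through $(\pm2,\pm3)$ to the fan of $Q$. We get a toric morphism $f\colon Q'\to Q$ contracting one curve to each $o_{ij}$. All two-dimensional cones of the new fan have index $2$ or $3$, so all fixed points of $Q'$ are singular. Let $E$ be a positive multiple of the sum of the exceptional curves that is Cartier. Then $-E$ is $f$-ample. For large $k$ the Cartier divisor $D=kf^*D_0-E$ is ample and effective, with support $Q'\setminus\Omega$. Consider the normal affine toric threefold
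$$
C=\Spec\bigoplus_{d\ge0}H^0(Q',\CO(dD)).
$$
Away from its vertex, $C$ is a $\GG_m$-bundle over $Q'$. Its one-dimensional torus orbits are the fibres over the fixed points, so they all lie in the singular locus.

Let $h\in\KK[C]$ be the canonical section of $\CO(D)$, and let $z_1,z_2$ be coordinates on $\Omega$. Then $\KK[C][h^{-1}]=\KK[z_1,z_2,h^{\pm1}]$. Following the construction of additive group actions on cones in~\cite{KPZ}, let $\GG_a^2$ act on this ring by $z_i\mapsto z_i+a_ih^N$, $h\mapsto h$. An element $g$ is sent to a finite sum $g+\sum_{\kappa\ne0}a^\kappa h^{N|\kappa|}g_\kappa$, where the $g_\kappa\in\KK[C][h^{-1}]$ do not depend on $N$. Applying this to generators of $\KK[C]$, we see that for large $N$ the action extends to $C$. It is normalized by the group $\GG_m$ that defines the grading, and $\GG_m\ltimes\GG_a^2$ acts simply transitively on $\{h\ne0\}$.

\emph{Step 3.} Put $X=C\times\AA^{s-2}\times\GG_m^{n-s-1}$. Adding the translations of the last two factors gives the required action of $\GG_m^{n-s}\ltimes\GG_a^s$. Every torus orbit in the smooth locus of $X$ has codimension at most $1+(s-2)$. By Corollary~\ref{affine}, $X$ has no commutative action of corank $s$.
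\end{proof}

By Proposition~\ref{meets}, the smooth locus of this variety is a smooth counterexample.

\section{Additive actions over arbitrary fields}
\label{sec6}

Let $k$ be any field, with separable closure $k^s$, algebraic closure $\KK$ and Galois group $\Gamma$. A \emph{toric variety over $k$} is a geometrically integral $k$-variety $X$ containing a $k$-torus $T$ as an open subset, such that the action of $T$ on itself extends to $X$.

If $T$ is not split, it need not normalize any additive action. For instance, an additive action on $\PP^1$ in characteristic zero has a unique fixed point, which is rational, while a non-split torus acting faithfully on $\PP^1$ fixes no rational point. So we must allow a change of the torus.

\begin{theorem}\label{field}
Let $X$ be a toric variety over $k$ such that $X_\KK$ has an additive action. Then $X$ has an additive action defined over $k$. It can be chosen to be normalized by a $k$-torus $T'$ acting on $X$, with $T'_\KK$ conjugate to $T_\KK$ in $\Aut(X_\KK)$. If $T$ is split, one can take $T'=T$.
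\end{theorem}

\begin{proof}
We use the earlier notation for $X_\KK$. By Theorem~\ref{main} there is an $n$-collection, so $c=0$. The group $\Gamma$ acts semilinearly on $X_\KK$ and $Y$, and permutes the divisors $D_i$. Let it act semilinearly on $R$ by the same permutations of the variables. This agrees with its action on $k^s(X)=k^s(T)$. Moreover, $\Gamma$ normalizes $\CA$, so it permutes the $n$-collections.

Call $J\subseteq\{1,\ldots,m\}$ a \emph{base} if the rays $\rho_i$, $i\notin J$, are the distinguished rays of an $n$-collection $(e_i)_{i\notin J}$. The vectors $p_i$, $i\notin J$, then form a lattice basis, so the degrees of the $x_j$, $j\in J$, form a basis of $\Cl(Y)$. For $i\notin J$, the monomial $\mu_i=x_i\chi^{e_i}$ is the unique monomial of degree $\deg x_i$ in these $x_j$. Hence the monoid generated by $\deg x_1,\ldots,\deg x_m$ is free, with basis $\{\deg x_j\mid j\in J\}$. This basis $\omega_1,\ldots,\omega_l$ is therefore independent of $J$ and is permuted by $\Gamma$.

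Let $B_q$ be the set of indices $j$ that belong to some base and have $\deg x_j=\omega_q$. Let $L_q$ be the $k^s$-span of the $x_j$, $j\in B_q$. The group $\Gamma$ permutes the spaces $L_q$. Take distinct $i,j\in B_q$ and a base containing $j$. This base does not contain $i$, and for it $\mu_i=x_j$. So the maps $x_i\mapsto x_i+ax_j$ are admissible. Since $\widehat T\subseteq\CA$, it follows that $\CA$ contains $\prod_q\GL(L_q)$.

For one index $q$ in each $\Gamma$-orbit, use Galois descent to choose a basis of $L_q$ consisting of vectors fixed by the stabilizer of $q$, and mark one of these vectors. Transport the bases and the marks by $\Gamma$, and keep the variables outside the spaces $L_q$. We obtain new variables $y_1,\ldots,y_m$ that are permuted by $\Gamma$, and the marked ones form a $\Gamma$-stable subset. Fix a base $J$. We can number the new variables so that the marked ones are the $y_j$ with $j\in J$, and so that $y_i=\varphi^*x_i$ for some $\varphi\in\prod_q\GL(L_q)$. If $T$ is split, we take $y_i=x_i$.

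The $n$ functions $z_i=y_i/\mu_i(y)=\varphi^*\chi^{-e_i}$, $i\notin J$, generate $k^s(X)$ over $k^s$. By the uniqueness of the monomials $\mu_i$, they are permuted by $\Gamma$. Their span descends to a $k$-vector space. So $X$ is birational over $k$ to a vector group $A\cong\GG_a^n$ on which the $z_i$ are linear coordinates over $k^s$. The diagonal torus in these coordinates descends to a $k$-torus $T'$ acting on $A$. Thus $A\rtimes T'$ acts rationally on $X$ over $k$.

Over $\KK$ this action is conjugate under $\varphi$ to the regular action of $\GG_a^n\rtimes T$ given by Proposition~\ref{constr}. A rational map that becomes a morphism over $\KK$ is a morphism, because the closure of its graph commutes with field extension and being an isomorphism descends. So the action is regular over $k$.
\end{proof}

\section{Examples and open problems}
\label{sec7}

For complete normal varieties the existence of an additive action depends only on the rays of the fan. The first example shows that this is not so in the generality of Theorem~\ref{main}.

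\begin{example}
The plane $\PP^2$ with two $T$-fixed points removed has an additive action, which fixes the line through these points. After removing the third fixed point, no vector satisfies both (R1) and (R2), so only corank zero occurs. The cuspidal and the nodal plane cubics are toric curves with normalization $\PP^1$. The first has one root and an additive action, and the second has neither.
\end{example}

\begin{example}
The roots of $X=\PP(2,2,3,3)$ correspond to the linear transvections in $x_1,x_2$ and in $x_3,x_4$. So commutative actions on $X$ have coranks $0$, $1$ and $2$, and there is no additive action. On the other hand, $\SL_2\times\SL_2$ acts on $X$ with an open orbit. Thus in Theorem~\ref{solv} the group $U$ cannot be replaced by a group generated by unipotent subgroups. The example also shows that condition~(4) of \cite[Theorem~3]{AR} in the preprint version is strictly weaker than the other three conditions there.
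\end{example}

Two natural questions are not answered by our arguments. First, Theorem~\ref{field} covers only additive actions.

\begin{problem}
Let $X$ be a toric variety over $k$ with a non-split torus, and let the product of a $k$-torus and $\GG_a^s$, of total dimension $n$, act on $X$ with an open orbit. Is there an action of this kind, with the same $s$, that is normalized by a $k$-torus having an open orbit on $X$?
\end{problem}

Second, the proof of Theorem~\ref{main} gives no conjugacy statement.

\begin{problem}
Given a commutative action on a toric variety $X$, not necessarily complete or normal, is the image of its maximal torus conjugate in $\Aut(X)$ to a subtorus of $T$?
\end{problem}

\end{document}
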